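\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of the asymptotics of the Floquet exponents of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In this paper we give a short proof of the asymptotics, due to Kappeler, Schaad and Topalov, of the
Floquet exponents of a periodic Schr\"odinger operator at its Dirichlet eigenvalues. An exact identity
replaces the WKB expansion, and one argument covers all complex potentials in all Sobolev spaces
$H^s$, $s\geq 0$.
\end{abstract}

\section{Introduction}
In this paper we consider the operator $-d_x^2+q$, where $q$ is a complex valued, square integrable
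function on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. Let $\mu_1,\mu_2,\dots$ be its Dirichlet eigenvalues on
$[0,1]$, repeated according to algebraic multiplicity and ordered first by real and then by imaginary
part. Let $y_1(x,\lambda)$ and $y_2(x,\lambda)$ be the solutions of $-y''+qy=\lambda y$ for which
$(y(0),y'(0))$ equals $(1,0)$ and $(0,1)$, respectively. Since their Wronskian is $1$ and
$y_2(1,\mu_n)=0$, the Floquet multipliers $y_1(1,\mu_n)$ and $y_2'(1,\mu_n)$ are reciprocal. The
$n$'th Floquet exponent is
\[
\kappa_n:=-\log\big((-1)^n y_1(1,\mu_n)\big),
\]
the logarithm having its imaginary part in $(-\pi,\pi]$. Thus
\begin{align}\label{kappa}
y_2'(1,\mu_n)=(-1)^ne^{\kappa_n},\qquad y_1(1,\mu_n)=(-1)^ne^{-\kappa_n},\qquad
|\operatorname{Im}\kappa_n|\leq\pi .
\end{align}
These numbers were introduced as variables conjugate to the $\mu_n$'s in the theory of the KdV
equation -- see \cite{FM}, \cite{PT}. Their asymptotics enter the proof in \cite{KST2} that the Birkhoff
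map of KdV differs from a weighted Fourier transform by a $1$-smoothing map.

Antiperiodic functions will occur along with periodic ones, so we measure frequencies in units of
$\pi$ and write $q=\sum_{m\in2\mathbb{Z}}q_me^{i\pi mx}$. For real $s\geq0$, the Sobolev space
$H^s_{\mathbb{C}}=H^s(\mathbb{T},\mathbb{C})$ is given the norm
\[
\|q\|_s:=\Big(\sum_{m\in2\mathbb{Z}}\omega(|m|)^2|q_m|^2\Big)^{1/2},\qquad \omega(t):=(1+t)^s .
\]
The inner product of $L^2[0,1]$ is $\langle f,g\rangle=\int_0^1f\bar g\,dx$ and its norm is $\|\cdot\|$.
The symbol $\ell^2_n$ stands for the terms of a square summable sequence.

\begin{thm}\label{main}
Let $s\geq0$. For $q\in H^s_{\mathbb{C}}$ one has
\[
\kappa_n=\frac{1}{2\pi n}\Big(\langle q,\sin2\pi nx\rangle+\frac{1}{n^{s+1}}\ell^2_n\Big),
\]
and the estimate is uniform on bounded sets: for every $R>0$,
\[
\sup_{\|q\|_s\leq R}\ \sum_{n\geq1}n^{2s+2}\,
\big|2\pi n\kappa_n-\langle q,\sin2\pi nx\rangle\big|^2<\infty .
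\]
\end{thm}

\begin{rem}
Theorem \ref{main} contains the main result of Kappeler, Schaad and Topalov \cite[Theorem 1.1]{KST1},
in which $s$ is an integer and $q$ has mean zero and lies in a complex $L^2$-neighbourhood $W$ of the
real potentials. The case $s=0$ goes back to \cite{PT}, p 60. Kappeler and Topalov \cite{KT} observed
that for large $n$ the proof in \cite{KST1} works on complex balls, and deduced the case of fractional
$s$ by nonlinear interpolation. Our contribution is therefore the proof and not the statement.
The eigenvalue expansions also obtained in \cite{KST1} are not discussed here.
\end{rem}

\noindent The proof in \cite{KST1} uses WKB solutions in the manner of Marchenko \cite{Ma}, of an order
which grows with $s$. It requires a two-term expansion of their remainders and a separate argument
showing that the WKB coefficients of even index have mean zero. Only then do all pure powers of $1/n$
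drop out of the expansion of $\kappa_n$.

\noindent We work with the Dirichlet eigenfunction itself, and such powers never appear. The function
$p(x)=e^{-\kappa_nx}y_2(x,\mu_n)$ is periodic or antiperiodic. Write $p=P_++P_-$, where $P_+$ carries the
positive frequencies, $P_-$ the negative ones, and each carries half of the constant term. Multiplying
the differential equation for $p$ by $P_+-P_-$ and integrating gives
\begin{align}\label{intro}
4\kappa_n\int_0^1P_+'P_-\,dx=\int_0^1q\,\big(P_-^2-P_+^2\big)\,dx .
\end{align}
Neither $\mu_n$ nor the nonoscillatory term $\int_0^1qP_+P_-\,dx$ is present in \eqref{intro}. Up to a
common factor, $P_\pm$ equals $\pm e^{\pm i\pi nx}$ with an error of order $1/n$ in a suitable weighted
norm. Inserting this crude approximation into \eqref{intro} already yields the theorem, whatever the
value of $s$. The only result from spectral theory that we quote is the classical counting lemma
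for $L^2$ potentials, stated in \eqref{count} below.

\noindent The idea of isolating the modes $e^{\pm i\pi nx}$ and estimating the others in shifted weighted
norms is taken from the work of Kappeler and Mityagin \cite{KM} and P\"oschel \cite{Po} on spectral
gaps. In particular, the first half of the proof of Lemma \ref{close} adapts \cite[Lemma 1]{Po}. The
symmetry behind \eqref{intro} is the one which makes the diagonal entries of the reduced $2\times2$
matrix in \cite{Po} equal. We are not aware of an earlier use of \eqref{intro}. It makes a
Lyapunov--Schmidt reduction unnecessary as well.

\noindent There are two further sections. In Section \ref{floquet} we prove the identity and the
approximation of $p$, and in Section \ref{proof} we combine them.

\section{Floquet solutions}\label{floquet}
In this section we study the Fourier coefficients of the function $p$ introduced above. From now on
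$R>0$ is fixed and $\|q\|_s\leq R$. In other words,
\[
Q_m:=\omega(|m|)\,|q_m|\qquad\text{satisfies}\qquad\sum_{m\in2\mathbb{Z}}Q_m^2\leq R^2 .
\]
In particular $\|q\|\leq R$. Of the weight $\omega$ we use that
\begin{align}\label{weight}
\omega(0)=1,\qquad\omega(t)\leq\omega(t+t')\leq\omega(t)\,\omega(t')\qquad\forall\,t,t'\geq0 .
\end{align}
By the counting lemma (\cite{PT}, Chapter 2, Lemma 2), an application of Rouch\'e's theorem, there is an
integer $n_0$, depending only on $R$, so that for all complex $q$ with $\|q\|\leq R$,
\begin{align}\label{count}
\operatorname{Re}\mu_n<\big(n_0+\tfrac12\big)^2\pi^2\quad\forall\,n\leq n_0,\qquad
\big|\sqrt{\mu_n}-n\pi\big|<\frac{\pi}{2}\quad\forall\,n>n_0 .
\end{align}
Any larger integer serves as well, and we take $n_0\geq100R$.

Fix $n\geq1$ and let $p(x):=e^{-\kappa_nx}y_2(x,\mu_n)$ for $x\in\mathbb{R}$. The solutions
$y_2(x+1,\mu_n)$ and $y_2'(1,\mu_n)\,y_2(x,\mu_n)$ have the same initial data, so they coincide. In view of
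\eqref{kappa}, $p$ is thus a nonzero function in $H^2_{loc}(\mathbb{R})$ with
\[
p(x+1)=(-1)^np(x),\qquad-(d_x+\kappa_n)^2p+qp=\mu_np,\qquad p(0)=0 .
\]
By the first relation, $p=\sum_kp_ke^{i\pi kx}$. Here and below, the indices $k$ and $l$ run over
$n+2\mathbb{Z}$, and we identify $p$ with the sequence $(p_k)$. Note that $\sum_kk^4|p_k|^2<\infty$ and
hence $\sum_k|p_k|<\infty$. The second relation becomes
\begin{align}\label{hill}
D_kp_k=-\sum_lq_{k-l}\,p_l,\qquad D_k:=(\pi k-i\kappa_n)^2-\mu_n ,
\end{align}
and the third one becomes
\begin{align}\label{dirichlet}
\sum_kp_k=0 .
\end{align}
For summable sequences $f,g$ introduce the symmetric bilinear form
\[
B(f,g):=\sum_{k,l}\frac{\sgn k+\sgn l}{2}\;q_{k+l}\,f_{-k}\,g_{-l},
\]
where $\sgn0=0$. Pairs of indices of opposite signs do not contribute to it. In this notation,
\eqref{intro} reads as follows.

\begin{lem}\label{identity}
For any $n\geq1$,
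\[
4\pi i\,\kappa_n\sum_{k>0}k\,p_kp_{-k}=B(p,p).
\]
\end{lem}

\begin{proof}
Multiply \eqref{hill} by $(\sgn k)\,p_{-k}$ and sum over $k$. All series converge absolutely. On the left
we obtain
\[
\sum_{k>0}(D_k-D_{-k})\,p_kp_{-k}=-4\pi i\,\kappa_n\sum_{k>0}k\,p_kp_{-k}.
\]
On the right, after replacing $l$ by $-l$, we obtain $-\sum_{k,l}(\sgn k)\,q_{k+l}\,p_{-k}p_{-l}$.
Symmetrizing in $k$ and $l$ shows that this is $-B(p,p)$.
\end{proof}

Next we compare $p$ with $p^0:=2i\sin\pi nx$, whose only nonzero coefficients are $p^0_{\pm n}=\pm1$. Let
\[
d_k:=\big||k|-n\big|,\qquad w_k:=\omega\big((n-|k|)_+\big),\qquad
\|f\|_*:=\Big(\sum_k(1+d_k)^2w_k^2\,|f_k|^2\Big)^{1/2},
\]
where $t_+=\max(t,0)$. Both $d_k$ and $w_k$ are even in $k$. Moreover $1\leq w_k\leq\omega(n)$ and
$w_{\pm n}=1$.

\begin{lem}\label{close}
Let $n>n_0$. Then $p_n\neq0$, and if $p$ is rescaled so that $p_n=1$, then
\[
\|p-p^0\|_*\leq\frac{17R}{n}.
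\]
\end{lem}

\begin{proof}
The number $D_k$ is the product of the two factors $\pi k\pm\sqrt{\mu_n}-i\kappa_n$. If $k\neq\pm n$, then
$|k\pm n|\geq2$, so by \eqref{kappa} and \eqref{count},
\[
\big|\operatorname{Re}\big(\pi k\pm\sqrt{\mu_n}-i\kappa_n\big)\big|
\geq\pi|k\pm n|-\frac{3\pi}{2}\geq\frac{\pi}{4}\,|k\pm n| .
\]
Hence $|D_k|\geq\frac12|k^2-n^2|\geq\frac12nd_k$, which is trivially true for $k=\pm n$ as well.
As $(n-|k|)_+\leq|k-l|+(n-|l|)_+$, we have $w_k\leq\omega(|k-l|)\,w_l$ by \eqref{weight}. Therefore
\eqref{hill} implies
\[
\tfrac12\,n\,d_kw_k|p_k|\leq\sum_lQ_{k-l}\,w_l|p_l| .
\]
Let $A:=\sum_kw_k|p_k|$. This number is positive, and it is finite because $(w_k)$ is bounded. By Young's
inequality for the convolution of an $\ell^2$- and an $\ell^1$-sequence,
\begin{align}\label{young}
\Big(\sum_kd_k^2w_k^2\,|p_k|^2\Big)^{1/2}\leq\frac{2RA}{n}.
\end{align}
Since $\sum_{k\neq\pm n}d_k^{-2}\leq4\sum_{j\geq1}(2j)^{-2}<9/4$, the Cauchy--Schwarz inequality gives
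\[
T:=\sum_{k\neq\pm n}w_k|p_k|\leq\frac{3RA}{n}\leq\frac A4 .
\]

By \eqref{dirichlet}, $|p_n+p_{-n}|\leq T$. Thus $A=|p_n|+|p_{-n}|+T\leq2|p_n|+2T$, and so
$0<A\leq4|p_n|$. Rescale $p$ so that $p_n=1$. Then $A\leq4$ and $|p_{-n}+1|\leq T\leq12R/n$. For
$k\neq\pm n$ we have $1+d_k\leq\frac32d_k$, so by \eqref{young} these indices contribute at most
$(12R/n)^2$ to $\|p-p^0\|_*^2$. The claim follows as $12\sqrt2<17$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
In this section we insert the approximation of Lemma \ref{close} into the identity of
Lemma \ref{identity}. The former provides a factor $1/n$. The remaining factor $n^{-s}\ell^2_n$ comes from
the following bound on $B$.

\begin{lem}\label{form}
There are numbers $\varepsilon_n=\varepsilon_n(q)\geq0$ with $\sum_{n\geq1}\varepsilon_n^2\leq8R^2$ so
that for any $n\geq1$ and any sequences $f,g$ on $n+2\mathbb{Z}$ with $\|f\|_*,\|g\|_*<\infty$,
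\[
\omega(2n)\,|B(f,g)|\leq\varepsilon_n\,\|f\|_*\|g\|_* .
\]
\end{lem}

\begin{proof}
Only pairs with $kl\geq0$ contribute to $B$. For them $|k+l|=|k|+|l|$, hence
$2n\leq|k+l|+(n-|k|)_++(n-|l|)_+$, and \eqref{weight} gives $\omega(2n)\leq\omega(|k+l|)\,w_kw_l$. By the
Cauchy--Schwarz inequality,
\begin{align*}
\omega(2n)\,|B(f,g)|&\leq\sum_{kl\geq0}Q_{k+l}\;w_k|f_{-k}|\;w_l|g_{-l}|\\
&\leq\Big(\sum_{kl\geq0}\frac{Q_{k+l}^2}{(1+d_k)^2(1+d_l)^2}\Big)^{1/2}\|f\|_*\|g\|_* .
\end{align*}
Each such pair can be written as $(k,l)=\pm(n+a,n+b)$ with $a,b\in2\mathbb{Z}$, $|a|=d_k$ and $|b|=d_l$. So
the last sum is at most
\[
\varepsilon_n^2:=\sum_{a,b\in2\mathbb{Z}}\frac{Q_{2n+a+b}^2+Q_{-2n-a-b}^2}{(1+|a|)^2(1+|b|)^2}.
\]
Summing first over $n$ and using $\sum_{a\in2\mathbb{Z}}(1+|a|)^{-2}=\pi^2/4-1<2$, we get
$\sum_{n\geq1}\varepsilon_n^2\leq8R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
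Set $\beta_n:=\langle q,\sin2\pi nx\rangle$. First let $n>n_0$. The identity of Lemma \ref{identity} is
homogeneous in $p$, so by Lemma \ref{close} we may assume that
\[
p=p^0+r,\qquad r_n=0,\qquad\delta:=\|r\|_*\leq\frac{17R}{n}\leq\frac14 .
\]
On the left hand side of the identity we have
\[
\sum_{k>0}k\,p_kp_{-k}=-n(1+\theta),\qquad
\theta:=-r_{-n}-\sum_{k>0,\,k\neq n}\frac kn\,r_kr_{-k}.
\]
Since $k/n\leq1+d_k$, it follows that $|\theta|\leq\delta+\delta^2\leq2\delta\leq\frac12$. On the right hand
side,
\[
B(p,p)=B(p^0,p^0)+B(r,2p^0+r),\qquad B(p^0,p^0)=q_{2n}-q_{-2n}=-2i\beta_n .
\]
After division by $-2i$, the identity therefore takes the form
\begin{align}\label{final}
(1+\theta)\,(2\pi n\kappa_n-\beta_n)=\tfrac i2\,B(r,2p^0+r)-\theta\beta_n .
\end{align}
As $\|p^0\|_*=\sqrt2$ and $\|2p^0+r\|_*\leq4$, Lemma \ref{form} yields
\[
\omega(2n)\,|\beta_n|\leq\varepsilon_n\qquad\text{and}\qquad
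\omega(2n)\,|B(r,2p^0+r)|\leq4\delta\varepsilon_n .
\]
By \eqref{final} we conclude that
$\omega(2n)\,|2\pi n\kappa_n-\beta_n|\leq8\delta\varepsilon_n\leq136R\,\varepsilon_n/n$, and hence
\begin{align}\label{tail}
\Big(\sum_{n>n_0}n^2\omega(2n)^2\,|2\pi n\kappa_n-\beta_n|^2\Big)^{1/2}\leq400R^2 .
\end{align}
As $\omega(2n)\geq n^s$, this is the required estimate for the terms with $n>n_0$.

Now let $n\leq n_0$. Since $|\beta_n|\leq R$, it suffices to bound $|\kappa_n|$ in terms of $R$. Let $u$ be a
Dirichlet eigenfunction for $\mu_n$ with $\|u\|=1$. Then $\sup_{[0,1]}|u|\leq\|u'\|$, and an integration by
parts shows that
\[
\big|\mu_n-\|u'\|^2\big|=\Big|\int_0^1q\,|u|^2dx\Big|\leq R\,\|u'\| .
\]
Together with the upper bound on $\operatorname{Re}\mu_n$ in \eqref{count}, this bounds first $\|u'\|$ and
then $|\mu_n|$ in terms of $R$. By Gronwall's inequality, $|y_1(1,\mu_n)|$ and $|y_2'(1,\mu_n)|$ are at most
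$\exp(1+R+|\mu_n|)$. So \eqref{kappa} gives $|\kappa_n|\leq\pi+1+R+|\mu_n|$, which completes the proof.
\end{proof}

\begin{rem}
The proof of \eqref{tail} uses no property of $\omega$ other than \eqref{weight}. Hence
Theorem \ref{main} holds for every weight satisfying \eqref{weight}, with $\|q\|_s$ replaced by the
corresponding norm and $n^{s+1}$ by $n\,\omega(2n)$. The weights $\omega(t)=(1+t)^se^{ct^\gamma}$ with
$c>0$ and $0<\gamma\leq1$ give the asymptotics for Gevrey and for analytic potentials.
\end{rem}

\end{document}
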